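\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\vth}{\vartheta}
\newcommand{\io}{\int_0^1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Motion programming of a viscoelastic magnetic elastica}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the motion of a permanently magnetized cantilever in a spatially uniform, time-dependent magnetic field. The beam is a planar elastica with Kelvin--Voigt damping; inertia and the surrounding medium are neglected. We prove that the two components of the field suffice to make the beam follow any continuous motion, at the prescribed speed and for all times, with an arbitrarily small error in the $L^2$ norm of the curvature. The magnetization need not be designed: its direction may be any measurable function with a limit at the free end, for instance a constant. We also prove that one field can drive any finite number of beams along independent motions, provided that a single scalar parameter differs from beam to beam. For this evolution law, these results answer a question of Durastanti, Giacomelli and Tomassetti. They rest on an infinite-dimensional rank condition, which we verify at every configuration by following a control field in complex time up to a blow-up at the free end, and by an induction on the length of the beam.
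\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Motivation}
Elastomers filled with hard magnetic particles can be bent from a distance by an applied field. If the field is uniform, the operator has only two or three scalar inputs, whereas the body has infinitely many degrees of freedom. Shape programming tries to close this gap at the fabrication stage: the magnetization profile \cite{Hu,Lum} or the cross-section \cite{Li} is tailored to the shapes that one wants to obtain.

\smallskip

Durastanti, Giacomelli and Tomassetti \cite{DGT} gave a mathematical formulation of this problem for a planar cantilever. They fix finitely many target shapes and optimize over the magnetization and over one constant field per target. For a penalized cost they prove existence of minimizers, a Lagrange multiplier rule, and uniqueness when the penalization is strong. Their theory is static. The last open question in \cite[Section 1.6]{DGT} asks to replace the list of targets by a path, which the beam should follow in time. A related question of practical importance is whether several devices placed in the same field can be operated independently; see the review \cite{Wang}.

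\smallskip

The controllability results known to us for magnetically driven filaments concern chains of rigid links in a viscous fluid, close to an equilibrium. A weak form of local controllability holds for two and three links \cite{GP,Moreau}, while the usual small-time local controllability can fail \cite{GLMP,PBG}. For continuous Cosserat rods, controllability is obtained in \cite{Thys} under full actuation by distributed forces. We are not aware of a global result for a continuous, geometrically nonlinear beam with finitely many inputs.

\smallskip

Here we answer both questions for beams whose dynamics is governed by their own viscosity. Magnetic elastomers are viscoelastic (see e.g.\ \cite{DH}), and we adopt the simplest law which accounts for this. It turns out that nothing has to be tailored: any given beam can perform any motion, as accurately as one wishes.

\subsection{The mathematical model}
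The kinematics is that of \cite{DGT}. Let $\vec m(u)=(\cos u,\sin u)$ and $D\vec m(u)=(-\sin u,\cos u)$. A beam of length $\ell$ occupies the curve $s\mapsto\ell\int_0^s\vec m(\vth)$, $s\in[0,1]$. It is clamped at $s=0$ and free at $s=1$, so that its \emph{shape} $\vth$ belongs to
\[
V=\{v\in H^1(0,1):v(0)=0\},\qquad \|v\|^2=\io (v')^2 .
\]
The magnetization has intensity $M(s)$ per unit length and forms the angle $\alpha(s)$ with the tangent. A uniform field $\vec h(t)\in\R^2$ exerts on it the distributed couple $\mu_0M\,\vec h\cdot D\vec m(\alpha+\vth)$, where $\mu_0$ is the permeability of vacuum.

No evolution law is specified in \cite{DGT}. We take the \emph{Kelvin--Voigt} bending moment $(S\vth'+\eta\dot\vth')/\ell$, where $S\ge0$ is the stiffness, $\eta>0$ is the viscosity, and a dot is a time derivative. As in \cite{DGT}, we neglect inertia, the surrounding medium, self-contact, and the field generated by the beam.

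\subsection{The state equation}
With $\nu=S/\eta$ and $\beta=\mu_0M\ell^2/\eta$, the balance of moments reads
\begin{equation}\label{P}\tag{$P$}
\begin{cases}
-(\dot\vth+\nu\vth)''=\beta\,\vec h(t)\cdot D\vec m(\alpha+\vth) & \text{in }(0,1),\\
\vth(t,0)=0,\qquad (\dot\vth+\nu\vth)'(t,1)=0 .
\end{cases}
\end{equation}
For $\nu=1$ and $\beta\equiv1$ this is the gradient flow in $V$ of the magnetoelastic energy of \cite{DGT}, and its stationary solutions are the equilibria studied there. Our standing assumption is
\begin{equation}\label{H}\tag{$H$}
\begin{gathered}
\nu\ge0,\qquad \alpha,\beta:(0,1)\to\R\ \text{ are measurable},\\
0<\beta_-\le\beta\le\beta_+<\infty,\qquad \alpha(s)\text{ has a finite limit as }s\to1 .
\end{gathered}
\end{equation}
For every initial shape in $V$ and every locally integrable $\vec h$, problem \eqref{P} has a unique global solution (Lemma \ref{wp}).

One number attached to the beam will play a special role. The \emph{critical impulse} $T(\beta)$ is the maximal existence time of
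\begin{equation}\label{W}
-\partial_\tau W''=\beta e^{W},\qquad W(\tau,0)=\partial_\tau W'(\tau,1)=0,\qquad W(0,\cdot)=0 .
\end{equation}
It is positive and finite (Lemma \ref{real}), and $T(\theta\beta)=T(\beta)/\theta$ for constants $\theta>0$.

\subsection{The tracking problem}
Consider $n\ge1$ beams, with data $(\nu_j,\alpha_j,\beta_j)$ satisfying \eqref{H}, all subject to the same field. The state $\vth=(\vth_1,\dots,\vth_n)$ lies in the Hilbert space $\HH=V^n$. Let $Gg$ be the solution of $-v''=g$, $v(0)=v'(1)=0$. The $n$ copies of \eqref{P} form the ordinary differential equation
\begin{equation}\label{ODE}
\dot\vth=f(\vth)+X_{\vec h(t)}(\vth),
\end{equation}
where the \emph{drift} $f$ and the \emph{control fields} $X_{\vec a}$, $\vec a\in\R^2$, are
\begin{equation}\label{X}
f(\vth)_j=-\nu_j\vth_j,\qquad X_{\vec a}(\vth)_j=G\big[\beta_j\,\vec a\cdot D\vec m(\alpha_j+\vth_j)\big].
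\end{equation}
Given a \emph{target motion} $t\mapsto\bar\vth(t)\in\HH$, we look for a field which keeps $\vth(t)$ close to $\bar\vth(t)$ at all times. The beams are given in advance: $\vec h$ is the only unknown.

\subsection{Our results}
We begin with a single beam.

\begin{theorem}\label{one}
Assume \eqref{H}. Let $\bar\vth:[0,\infty)\to V$ and $\delta:[0,\infty)\to(0,\infty)$ be continuous. Then there exists $\vec h\in C^\infty([0,\infty);\R^2)$ such that the solution of \eqref{P} with $\vth(0)=\bar\vth(0)$ satisfies
\begin{equation}\label{track}
\|\vth(t)-\bar\vth(t)\|<\delta(t)\qquad\text{for all }t\ge0 .
\end{equation}
\end{theorem}

\begin{remark}
There is no restriction on the size or on the speed of the motion. In particular, the beam can pass arbitrarily close to any list of shapes at prescribed times, and it can be held near any shape with an error that tends to zero as $t\to\infty$. For $\alpha\equiv0$ and constant $\beta$, the right-hand side of \eqref{P} is the one produced by a force $\beta\vec h$ acting on the free end. Thus \emph{a viscoelastic cantilever can be made to follow any motion by a force applied at its tip}. The case $\nu=0$, an inextensible viscous thread in the spirit of \cite{BNT}, is included.
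\end{remark}

\begin{remark}[Limits of the statement]
By \eqref{P}, the function $v=\vth(t)-e^{-\nu t}\vth(0)$ belongs to $W^{2,\infty}(0,1)$, with $v'(1)=0$ and $\|v''\|_\infty\le\beta_+\int_0^t|\vec h|$. Hence exact tracking is impossible in general, and the fields cannot be bounded independently of $\delta$. Moreover, if the beam is initially straight then the curvature at its tip stays zero, so the norm in \eqref{track} cannot be replaced by that of $C^1([0,1])$.
\end{remark}

Theorem \ref{one} is the case $n=1$ of our main result.

\begin{theorem}\label{many}
Consider $n\ge1$ beams satisfying \eqref{H}, whose critical impulses $T(\beta_1),\dots,T(\beta_n)$ are pairwise distinct. Let $\bar\vth:[0,\infty)\to\HH$ and $\delta:[0,\infty)\to(0,\infty)$ be continuous. Then there exists $\vec h\in C^\infty([0,\infty);\R^2)$ such that the solution of \eqref{ODE} with $\vth(0)=\bar\vth(0)$ satisfies \eqref{track}.
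\end{theorem}

\begin{remark}
For constant $\beta_j$ the hypothesis says that the $\beta_j$ are pairwise distinct. It holds, for instance, for pieces of different lengths cut from the same uniformly magnetized strip. Some hypothesis is needed, since identical beams with the same initial shape move identically.
\end{remark}

The heart of the matter is the following rank condition. Let $\vec e_1,\vec e_2$ be the standard basis of $\R^2$.

\begin{theorem}\label{rank}
For beams as in Theorem \ref{many} and for every $z\in\HH$, the values at $z$ of $X_{\vec e_1}$, $X_{\vec e_2}$ and their iterated Lie brackets span a dense subspace of $\HH$.
\end{theorem}

That such a condition implies approximate controllability of the system without drift is the infinite-dimensional Chow--Rashevskii theorem \cite{DS,HL}; see \cite{Arg} for an exposition, and \cite{ABS} for related criteria in the control of ensembles. We prove the local version that we need in Section \ref{sec:steer}. Overcoming the drift by short and strong pulses, as in Section \ref{sec:track}, is also a standard device.

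The difficulty is to verify the condition, since the brackets are nonlocal and nonlinear in $z$. We never compute them. Suppose that a vector $\phi$ is orthogonal to all brackets at $z$. By analyticity, this property propagates along the flows of $X_{\vec a}$ for \emph{complex} $\vec a$. For $\vec a$ proportional to $(1,i)$ the flow is a complex version of \eqref{W}. If the magnetization is nearly aligned in the configuration $z$, this flow blows up at the free end. Along the blow-up, the orthogonality relation turns into a growth bound for a Laplace transform, which forces $\phi=0$ (Section \ref{sec:blow}). The alignment is needed only in an averaged sense, so that it tolerates a short uncontrolled piece next to the clamp. This allows us to reach all configurations by induction on the length of the beam. Several beams are separated by the order in which they blow up (Section \ref{sec:rank}).

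\smallskip

Finally, fix $t_f>0$, an initial state in $\HH$, and a target $\bar\vth\in L^2(0,t_f;\HH)$. A dynamic counterpart of the cost in \cite{DGT} is
\[
\mathcal C_\gamma(\vec h)=\frac12\int_0^{t_f}\|\vth_{\vec h}-\bar\vth\|^2\,dt+\frac\gamma2\int_0^{t_f}|\vec h|^2\,dt,\qquad \vec h\in L^2(0,t_f;\R^2),
\]
where $\vth_{\vec h}$ solves \eqref{ODE}. In \cite{DGT} the limit of vanishing penalization is identified for attainable targets. Here it can be identified for all targets.

\begin{coro}
For beams as in Theorem \ref{many}, $\mathcal C_\gamma$ has a minimizer $\vec h_\gamma$ for every $\gamma>0$, and $\vth_{\vec h_\gamma}\to\bar\vth$ in $L^2(0,t_f;\HH)$ as $\gamma\to0$. If $\bar\vth$ is not of the form $\vth_{\vec h}$, then $\mathcal C_0$ has no minimizer and $\|\vec h_\gamma\|_{L^2}\to\infty$.
\end{coro}

\begin{proof}
Existence follows from the direct method and Lemma \ref{wp}. Continuous paths with a given initial point are dense in $L^2(0,t_f;\HH)$, so Theorem \ref{many} gives $\inf\mathcal C_0=0$. Since $\mathcal C_0(\vec h_\gamma)\le\mathcal C_\gamma(\vec h)\to\mathcal C_0(\vec h)$ for every $\vec h$, we get $\mathcal C_0(\vec h_\gamma)\to0$. A minimizer of $\mathcal C_0$ would satisfy $\vth_{\vec h}=\bar\vth$, and so would, by Lemma \ref{wp}, any weak limit point of $\vec h_\gamma$ as $\gamma\to0$.
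\end{proof}

\subsection{Open problems}
The main limitation of our results is the absence of hydrodynamic drag and of inertia. The induction in Section \ref{sec:rank} uses the fact that the deformation of an end piece depends on the rest of the beam only through a rotation of the field. This fails in a fluid, and we do not know whether Theorem \ref{one} survives.

\smallskip

A second problem is quantitative. The proof gives no bound on the intensity or on the frequency of $\vec h$ in terms of $\delta$, and such bounds would decide how much of the theory can be realized in practice.

\smallskip

We also leave open the case of rods in three dimensions, and that of beams which have the same critical impulse but different magnetizations.

\section{Notation and preliminaries}

From now on we write all functions in terms of $x=1-s$, without changing their names. Thus \emph{the free end is $x=0$ and the clamp is $x=1$}, we have $V=\{v\in H^1(0,1):v(1)=0\}$, and $\alpha(0)$ denotes the limit in \eqref{H}. The scalar product $\langle u,v\rangle=\io u'v'$ is extended \emph{bilinearly} to complex-valued functions. Note that $\|v\|_\infty\le\|v\|$. Open balls are denoted by $B_r(z)$.

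For $g\in L^1(0,1)$ we set
\[
Jg(x)=\int_0^x(x-y)g(y)\,dy,\qquad Kg(x)=\int_x^1(y-x)g(y)\,dy .
\]
Then $Gg=Jg(1)-Jg$. The operator $G:L^1(0,1)\to V$ is bounded, it has the nonnegative symmetric kernel $1-\max\{x,y\}$, and $\langle Gg,v\rangle=\io gv$ for $v\in V$. We record the identities
\begin{equation}\label{split}
Jg(x)=x\io g-\io y\,g(y)\,dy+Kg(x),\qquad Gg(x)=(1-x)\io g-Kg(x).
\end{equation}

The field $X_{\vec a}$ is linear in $\vec a$. Its norm and its Lipschitz constant on $\HH$ are at most $C|\vec a|$. Since $e^{\pm i\alpha_j}$ are bounded, it extends to an entire map on the complexification of $\HH$, also for $\vec a\in\C^2$. We use freely that solutions of differential equations with analytic right-hand side in a Banach space are analytic in time, initial data and parameters.

\begin{lemma}\label{wp}
Let $f:\HH\to\HH$ be Lipschitz. For $z\in\HH$ and $\vec h\in L^1(0,t_f;\R^2)$, equation \eqref{ODE} has a unique absolutely continuous solution with $\vth(0)=z$. If $z_k\to z$, and if $\vec h_k\to\vec h$ strongly in $L^1$ or weakly in $L^2$, then the corresponding solutions converge uniformly on $[0,t_f]$.
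\end{lemma}

\begin{proof}
Existence and uniqueness follow from Picard iteration. Moreover,
\[
\|\vth_k(t)-\vth(t)\|\le\|z_k-z\|+\Big\|\int_0^tX_{\vec h_k-\vec h}(\vth)\Big\|+C\int_0^t(1+|\vec h_k|)\|\vth_k-\vth\| .
\]
The middle term tends to zero uniformly in $t$, as one sees by approximating the continuous functions $t\mapsto X_{\vec e_i}(\vth(t))$ by step functions. Gronwall's lemma concludes the proof.
\end{proof}

\section{Regular points and steering}\label{sec:steer}

In this section we consider the system without drift, $\dot z=X_{\vec a(t)}(z)$. We only use the properties of $X_{\vec a}$ listed above Lemma \ref{wp}.

Let $\Phi_{\vec a}$ be the time-one map of $X_{\vec a}$. A \emph{word} is a composition $\Phi=\Phi_{\vec a_N}\circ\dots\circ\Phi_{\vec a_1}$, that is, the endpoint map of a piecewise constant control. Its \emph{size} is $\sum|\vec a_k|$, and its \emph{path} from $z$ is the corresponding trajectory. Words are analytic diffeomorphisms, and $\Phi^{-1}=\Phi_{-\vec a_1}\circ\dots\circ\Phi_{-\vec a_N}$ is a word which retraces the path of $\Phi$. We write
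\[
\Phi^*X_{\vec b}(z)=D\Phi(z)^{-1}X_{\vec b}(\Phi(z)).
\]

\begin{defin}
We denote by $\NN(z)$ the set of vectors orthogonal to $\Phi^*X_{\vec b}(z)$ for all words $\Phi$ and all $\vec b\in\R^2$. The point $z$ is \emph{regular} if $\NN(z)=\{0\}$.
\end{defin}

\begin{lemma}\label{inv}
Let $z\in\HH$.
\begin{itemize}
\item[$(i)$] For every word $\Psi$, the transpose of $D\Psi(z)^{-1}$ maps $\NN(z)$ onto $\NN(\Psi(z))$. In particular, $z$ is regular if and only if $\Psi(z)$ is.
\item[$(ii)$] If $z$ is regular and $r>0$, then the vectors $\Phi^*X_{\vec b}(z)$ with $\Phi$ of size less than $r$ span a dense subspace.
\item[$(iii)$] If $z$ is regular, then the values at $z$ of $X_{\vec e_1}$, $X_{\vec e_2}$ and their iterated brackets span a dense subspace.
\end{itemize}
\end{lemma}

\begin{proof}
Part $(i)$ follows from $(\Phi\circ\Psi)^*X_{\vec b}(z)=D\Psi(z)^{-1}\Phi^*X_{\vec b}(\Psi(z))$, because words form a group. For fixed $\phi$, $\vec b$ and $N$, the function
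\[
(\vec a_1,\dots,\vec a_N)\mapsto\langle\phi,\Phi^*X_{\vec b}(z)\rangle
\]
is real analytic on $\R^{2N}$. Its Taylor coefficients at the origin are linear combinations of scalar products of $\phi$ with the vectors in $(iii)$. Hence it vanishes identically if $\phi$ is orthogonal to the vectors in $(ii)$ or to those in $(iii)$, and then $\phi\in\NN(z)$.
\end{proof}

\begin{prop}\label{steer}
Let $z,z_*\in\HH$ and $\eta>0$.
\begin{itemize}
\item[$(i)$] If all points of $B=B_r(z_*)$ are regular and $z\in B$, then there is a word whose path from $z$ lies in $B$ and ends in $B_\eta(z_*)$.
\item[$(ii)$] If the segment $[z,z_*]$ lies in an open set of regular points, then some word maps $z$ into $B_\eta(z_*)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\mathcal R$ be the closure of the set of endpoints of paths from $z$ which lie in $B$. Suppose that $z_*\notin\mathcal R$. By Proposition \ref{ekeland} there is $y\in\mathcal R$ with $\|y-z_*\|\le\|z-z_*\|$ and
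\begin{equation}\label{ek}
\|y'-z_*\|\ge\|y-z_*\|-\tfrac12\|y'-y\|\qquad\text{for all }y'\in\mathcal R .
\end{equation}
In particular $y\in B$. By continuity with respect to the initial point, every path from $y$ which lies in $B$ ends in $\mathcal R$.

Put $e=(z_*-y)/\|z_*-y\|$. Words of small size have their path from $y$ in $B$. By Lemma \ref{inv}$(ii)$ there are such words $\Psi_1,\dots,\Psi_N$, and vectors $\vec b_1,\dots,\vec b_N$, for which $\zeta=\sum_k\Psi_k^*X_{\vec b_k}(y)$ satisfies $\|\zeta-e\|<1/4$. Let $\Theta_\theta$ be the composition of the words $\Psi_k^{-1}\circ\Phi_{\theta\vec b_k}\circ\Psi_k$. For $\theta=0$ its path from $y$ runs back and forth along those of the $\Psi_k$. Hence it lies in $B$ for small $\theta>0$, and
\[
\mathcal R\ni\Theta_\theta(y)=y+\theta\zeta+o(\theta).
\]
Inserting this in \eqref{ek} gives $\langle e,\zeta\rangle\le\frac12\|\zeta\|$. This is impossible, since $\langle e,\zeta\rangle>3/4$ and $\|\zeta\|<5/4$. Thus $(i)$ holds.

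In $(ii)$, by compactness there is $r>0$ such that all points within distance $r$ of the segment are regular. We apply $(i)$ successively to finitely many points of the segment, spaced less than $r/2$ apart.
\end{proof}

\section{The blow-up equation}\label{sec:blow}

We fix $\beta$ as in \eqref{H} and a measurable function $q:(0,1)\to\C$ with $|q|=1$, and we study
\begin{equation}\label{w}
\partial_\tau w=G[\beta qe^{w}],\qquad w|_{\tau=0}=0,
\end{equation}
for complex $\tau$. For $q\equiv1$ this is \eqref{W}. In this section $C$ and $k$ are positive constants which depend only on $\beta_\pm$, and $a\asymp b$ means $kb\le a\le Cb$.

It is convenient to measure $w$ from its value at the free end, and to send the blow-up time to infinity. For real $t\ge0$, consider in $C([0,1];\C)$ the equation
\begin{equation}\label{Lam}
\partial_t\Lambda=J\rho,\qquad \rho:=\beta qe^{-\Lambda},\qquad \Lambda|_{t=0}=0,
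\end{equation}
and set
\[
\lambda(t)=\Lambda(t,1),\qquad \tau(t)=\int_0^te^{-\lambda}.
\]
Then $w=\lambda-\Lambda$ satisfies
\begin{equation}\label{along}
\partial_tw=G\rho=\dot\tau\,G[\beta qe^w].
\end{equation}
In other words, $\lambda-\Lambda$ is the continuation of the solution of \eqref{w} along the curve $\tau(t)$. We use the notation $\omega(y)=\min\{y,y^2\}$.

\begin{lemma}\label{real}
For $q\equiv1$, \eqref{Lam} has a global real solution $F$. It is nondecreasing and convex in $x$, and
\begin{equation}\label{F}
k\,\omega(x\sqrt t)\le F(t,x)\le C\,tx^2 .
\end{equation}
Moreover, $T(\beta)=\int_0^\infty e^{-F(t,1)}dt<\infty$. For every $q$, \eqref{w} has a holomorphic solution in the disc $|\tau|<T(\beta)$.
\end{lemma}

\begin{proof}
We have $F\ge0$, hence $F\le\beta_+tx^2/2$, and the solution is global. Monotonicity and convexity follow from the form of $J$. If $x\sqrt t\le1$, the upper bound gives $F(t,x)\ge\beta_-e^{-\beta_+/2}tx^2/2$. If $x\sqrt t>1$, convexity and $F(t,0)=0$ give $F(t,x)\ge x\sqrt t\,F(t,t^{-1/2})$. This proves \eqref{F}.

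By \eqref{along}, the solution of \eqref{W} is $W(\tau(t),x)=F(t,1)-F(t,x)\ge0$. Its value at $x=0$ tends to infinity with $t$, which gives the formula for $T(\beta)$.

For general $q$, define $w_0=0$ and $w_{N+1}(\tau)=\int_0^\tau G[\beta qe^{w_N}]$. These functions are holomorphic in $\tau$. Integrating along rays and using the positivity of the kernel of $G$, we find by induction that $|w_N(\tau,x)|\le W(|\tau|,x)$ for $|\tau|<T(\beta)$. The iterates are thus bounded on smaller discs, where they converge by the usual Picard estimate.
\end{proof}

The next lemma shows that the blow-up is stable under perturbations of $q$ which are small only on average:
\begin{equation}\label{aligned}
\int_0^x|q-1|\le\eps x\qquad\text{for all }x\in[0,1].
\end{equation}

\begin{lemma}\label{stab}
There is $\eps_0\in(0,1)$, depending only on $\beta_\pm$, such that if \eqref{aligned} holds with $\eps\le\eps_0$, then the solution of \eqref{Lam} is global and
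\begin{equation}\label{LF}
|\Lambda-F|\le C\eps F\le\tfrac14F .
\end{equation}
\end{lemma}

\begin{proof}
Let $E=\Lambda-F$. The operator $x^{-2}J$ is bounded on $L^\infty(0,1)$. Hence $E/(tx^2)$ and $F/(tx^2)$ are continuous functions of $t\ge0$ with values in $L^\infty(0,1)$, as long as $\Lambda$ exists. By \eqref{F} and \eqref{aligned}, $\sup_x|E|/F$ is therefore continuous in $t$, and its limit at $t=0$ is at most $C\eps$. It is thus enough to prove that, if $|E|\le F/2$ for $t\le t_1$, then $|E|\le C\eps F$ for $t\le t_1$, with $C$ independent of $t_1$.

For $t\le t_1$ we have
\begin{equation}\label{rho1}
|\rho-\beta e^{-F}|\le\beta_+\big(e^{-F}|q-1|+e^{-F/2}|E|\big).
\end{equation}
Since $e^{-F}$ is positive and nonincreasing in $x$, an integration by parts and \eqref{aligned} give
\begin{equation}\label{hardy}
\int_0^xe^{-F}|q-1|\le\eps\int_0^xe^{-F}.
\end{equation}
In particular, $J[e^{-F}|q-1|]\le C\eps\,\partial_tF$. Define
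\[
\mu(y)=\sup\Big\{\frac{|E(t,x)|}{F(t,x)}:\ 0<t\le t_1,\ 0<x\le1,\ x\sqrt t\le y\Big\},\qquad g(y)=y^2e^{-k\omega(y)/2},
\]
with $k$ as in \eqref{F}. Then $e^{-F/2}|E|\le C(g\mu)(x\sqrt t)$. Integrating $\partial_tE=J[\rho-\beta e^{-F}]$, we obtain
\[
|E(t,x)|\le C\eps F(t,x)+C\int_0^x(x-x')\int_0^t(g\mu)(x'\sqrt{t'})\,dt'\,dx' .
\]
Put $y=x\sqrt t$ and substitute $\xi=x'\sqrt{t'}$ for $t'$. The double integral equals
\[
\int_0^y2\xi\,(g\mu)(\xi)\int_{\xi/\sqrt t}^x\frac{x-x'}{x'^2}\,dx'\,d\xi\le2y\int_0^y(g\mu)(\xi)\,d\xi .
\]
We divide by $F(t,x)\ge k\omega(y)$ and use that $y/\omega(y)$ is nonincreasing. This yields
\[
\mu(y)\le C\eps+C\int_0^y\frac{\xi g(\xi)}{\omega(\xi)}\,\mu(\xi)\,d\xi .
\]
The function $\xi g(\xi)/\omega(\xi)$ is integrable on $(0,\infty)$, so Gronwall's lemma gives $\mu\le C\eps$.
\end{proof}

For the rest of the section we assume \eqref{aligned} with $\eps\le\eps_0$. We decrease $\eps_0$ finitely many times, in terms of $\beta_\pm$ only. By \eqref{split},
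\begin{equation}\label{dec}
\Lambda(t,x)=c(t)x-c_0(t)+R(t,x),\qquad \lambda=c-c_0,
\end{equation}
where $c$, $c_0$, $R$ vanish at $t=0$ and
\[
\dot c=\io\rho\,dx,\qquad \dot c_0=\io x\rho\,dx,\qquad \partial_tR=K\rho .
\]
Let $p=\Re c$. We write $O^*(g)$ for any quantity whose modulus is at most $A(1+t)^Ag$, with a constant $A$ which may depend on everything except $t$ and $x$.

\begin{lemma}\label{asy}
The following hold.
\begin{itemize}
\item[$(i)$] $|\Im\dot c|\le\dot p\asymp(1+t)^{-1/2}$ and $\io x|\rho|\,dx\le C(1+t)^{-1}$.
\item[$(ii)$] $e^{\pm R}=O^*(1)$, \ $\rho=O^*(e^{-px})$, \ $\partial_tR=O^*(e^{-px})$, \ and $\dot\tau=O^*(e^{-p})$.
\item[$(iii)$] $\int_0^\infty|\dot\tau|\le T_\eps:=\int_0^\infty e^{-(1-C\eps)F(t,1)}dt<\infty$, and $T_\eps\to T(\beta)$ as $\eps\to0$.
\item[$(iv)$] The limit $\tau_*=\tau(\infty)$ satisfies $\tau_*-\tau=O^*(e^{-p})$ and $(\tau_*-\tau)^{-1}=O^*(e^{p})$.
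\end{itemize}
\end{lemma}

\begin{proof}
Let $\lambda_0(t)=F(t,1)$. From \eqref{F} we get
\[
\dot\lambda_0=\io(1-x)\beta e^{-F}\asymp\io\beta e^{-F}\asymp(1+t)^{-1/2}.
\]
From \eqref{F} and \eqref{LF}--\eqref{hardy} we get
\begin{equation}\label{rho2}
\io|\rho-\beta e^{-F}|\le C\eps\io e^{-F/4}\le C\eps(1+t)^{-1/2},
\end{equation}
as well as $\io x|\rho|\le C\io xe^{-F/2}\le C(1+t)^{-1}$. This proves $(i)$ for small $\eps_0$. In particular $1+p\asymp\sqrt{1+t}$. Taking $p$ as the variable of integration, we obtain for every $\sigma>0$ the rule
\begin{equation}\label{rule}
\int_t^\infty O^*(e^{-\theta p})\,dt'=O^*(e^{-\theta p(t)}),\qquad\text{uniformly for }\theta\ge\sigma .
\end{equation}

By $(i)$, $|c_0|+|R|\le C\log(1+t)$. Together with \eqref{dec}, this gives $(ii)$. Part $(iii)$ follows from \eqref{LF}, \eqref{F} and dominated convergence. The first bound in $(iv)$ follows from $(ii)$ and \eqref{rule}.

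For the second one, note that $|\dot\lambda-\dot\lambda_0|\le C\eps\dot\lambda_0$ by \eqref{rho2}. Fix $t$ and put $\Delta=\lambda_0(t')-\lambda_0(t)$ for $t'\ge t$. Then
\[
\big|e^{-(\lambda(t')-\lambda(t))}-e^{-\Delta}\big|\le C\eps\Delta e^{-\Delta/2},\qquad \frac{dt'}{d\Delta}\asymp\sqrt{1+t'}\asymp\sqrt{1+t}+\Delta .
\]
Therefore, for small $\eps_0$,
\[
\Re\big[e^{\lambda(t)}(\tau_*-\tau(t))\big]=\Re\int_t^\infty e^{-(\lambda(t')-\lambda(t))}dt'\ge(k-C\eps)\sqrt{1+t}\ge\frac k2 .
\]
Since $e^{\lambda}=O^*(e^p)$, the proof is complete.
\end{proof}

We come to the key step. It concerns the adjoint of the linearization of \eqref{along}.

\begin{prop}\label{detect}
Let $\phi(t)$, $t\ge0$, be a solution of $\partial_t\phi=-G[\rho\phi]$ in the complexification of $V$, and set
\[
Y(t)=\io\beta q^{-1}e^{\Lambda-\lambda}\phi\,dx .
\]
Suppose that $Y(t)=\mathcal Y(\tau(t))$ for all large $t$, where $\mathcal Y$ is holomorphic near $\tau_*$. Then $\phi\equiv0$.
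\end{prop}

\begin{proof}
We divide the proof into four steps.

\medskip

{\it (A). A conserved quantity.} We have $\partial_t(e^\lambda\rho)=e^\lambda\rho\,G\rho$, and $G$ is symmetric. Hence $\kappa:=e^\lambda\io\rho\phi$ does not depend on $t$. By \eqref{split},
\begin{equation}\label{phi}
\partial_t\phi=-\kappa\dot\tau\,(1-x)+K[\rho\phi].
\end{equation}
Thus $\|\partial_t\phi\|_\infty\le|\kappa\dot\tau|+C(1+t)^{-1}\|\phi\|_\infty$ by Lemma \ref{asy}$(i)$, and Gronwall's lemma gives $\phi=O^*(1)$. Returning to \eqref{phi}, we find $\partial_t\phi=O^*(e^{-px})$.

\medskip

{\it (B). $\phi$ tends to zero away from the free end.} Fix $\sigma\in(0,1)$ and let $Q=\beta q^{-1}e^R\phi$. By \eqref{dec},
\begin{equation}\label{YQ}
e^{c}\,Y=\io Qe^{cx}\,dx .
\end{equation}
We have $Q=O^*(1)$, and the time derivatives of $\phi$, $R$, $e^R$ and $Q$ are all $O^*(e^{-px})$. By \eqref{rule}, these four functions converge uniformly on $[\sigma,1]$, with error $O^*(e^{-px})$, to bounded limits $\phi_\infty$, $R_\infty$, $e^{R_\infty}$ and $Q_\infty$. Splitting the integral in \eqref{YQ} at $\sigma$, we get
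\begin{equation}\label{lap1}
e^c\,Y=\int_\sigma^1Q_\infty e^{cx}\,dx+O^*(e^{\sigma p}).
\end{equation}
Dividing by $e^c$, we see that $Y\to0$. Hence $\mathcal Y(\tau_*)=0$, and Lemma \ref{asy}$(iv)$ gives $Y=O^*(e^{-p})$. So \eqref{lap1} becomes
\[
\int_\sigma^1Q_\infty e^{cx}\,dx=O^*(e^{\sigma p}).
\]
By Lemma \ref{asy}$(i)$ we may apply Lemma \ref{laplace}, which gives $Q_\infty=0$ a.e.\ in $(\sigma,1)$. Hence $\phi\to0$ uniformly on $[\sigma,1]$, for every $\sigma$.

\medskip

{\it (C). $\phi$ is controlled by $\kappa$.} Let $M_\sigma(t)=\max_{[\sigma,1]}|\phi(t,\cdot)|$ and $k_\sigma(t)=\int_\sigma^1x|\rho|\,dx$. By Lemma \ref{asy}, $k_\sigma$ is integrable on $(0,\infty)$, and $k_\sigma\le C(1+t)^{-1}$ with $C$ independent of $\sigma$. By \eqref{phi} and (B),
\[
M_\sigma(t)\le\int_t^\infty\big(|\kappa\dot\tau|+k_\sigma M_\sigma\big)\,dt' .
\]
Gronwall's lemma, backward in time, yields
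\[
M_\sigma(t)\le|\kappa|\int_t^\infty|\dot\tau(t')|\exp\Big(\int_t^{t'}k_\sigma\Big)dt'\le|\kappa|\int_t^\infty|\dot\tau(t')|(1+t')^C\,dt' .
\]
The last bound does not depend on $\sigma$. Hence $\phi=O^*(e^{-p})$ on the whole of $[0,1]$, and $\phi\equiv0$ if $\kappa=0$.

\medskip

{\it (D). $\kappa=0$.} By (C), $K[\rho\phi]=O^*(e^{-p(1+x)})$. Integrating \eqref{phi} from $t$ to infinity, we obtain for $x>0$
\[
\phi=\kappa(\tau_*-\tau)(1-x)+O^*(e^{-p(1+x)}).
\]
We insert this in \eqref{YQ} on $[1/2,1]$, where also $e^R=e^{R_\infty}+O^*(e^{-px})$. On $[0,1/2]$ we use $Q=O^*(e^{-p})$. With $g=(1-x)\beta q^{-1}e^{R_\infty}$, the result is
\[
e^c\,Y=\kappa(\tau_*-\tau)\int_{1/2}^1ge^{cx}\,dx+O^*(e^{-p/2}).
\]
By Lemma \ref{asy}$(iv)$ we may divide by $\tau_*-\tau$:
\begin{equation}\label{lap2}
e^c\,\frac{Y}{\tau_*-\tau}=\kappa\int_{1/2}^1ge^{cx}\,dx+O^*(e^{p/2}).
\end{equation}
As in (B), this first shows that $Y/(\tau_*-\tau)\to0$. Hence $\mathcal Y'(\tau_*)=0$ and $Y/(\tau_*-\tau)=O^*(e^{-p})$. Then \eqref{lap2} and Lemma \ref{laplace} give $\kappa g=0$ a.e.\ in $(1/2,1)$. Since $g$ does not vanish there, $\kappa=0$.
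\end{proof}

\section{The rank condition}\label{sec:rank}

We measure the misalignment of the magnetization on the end piece $(0,L)$ of a beam, $0<L\le1$, by
\[
d_L(v)=\sup_{0<x\le L}\frac1x\int_0^x\big|e^{i(\alpha+v)(y)}-e^{i(\alpha+v)(0)}\big|\,dy .
\]
This quantity is continuous in $v\in H^1(0,L)$, and it does not change if a constant is added to $v$. When there are several beams, $d_1(z_j)$ is computed with $\alpha_j$.

\begin{prop}\label{first}
Assume that $T(\beta_1)<T(\beta_j)$ for $j=2,\dots,n$. Then there is $\eps_1>0$ such that
\[
z\in\HH,\quad d_1(z_1)\le\eps_1,\quad\phi\in\NN(z)\qquad\Longrightarrow\qquad\phi_1=0 .
\]
If $n=1$, one can take $\eps_1=\eps_0$.
\end{prop}

\begin{proof}
We apply Section \ref{sec:blow} to $\beta=\beta_1$. By Lemma \ref{asy}$(iii)$ we can choose $\eps_1\le\eps_0$ such that $T_{\eps_1}<T(\beta_j)$ for all $j\ge2$. Put
\[
\psi=(\alpha_1+z_1)(0),\qquad q_j=e^{i(\alpha_j+z_j-\psi)} .
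\]
Then $q=q_1$ satisfies \eqref{aligned} with $\eps=\eps_1$.

The function $\vec a\mapsto\langle\phi,\Phi_{\vec a}^*X_{\vec b}(z)\rangle$ is holomorphic near the origin of $\C^2$, and it vanishes for real $\vec a$ and $\vec b$. Hence it vanishes for all small $\vec a\in\C^2$ and, by linearity, for all $\vec b\in\C^2$. We take $\vec a=\tau\vec a_0$ and $\vec b=\vec b_0$, where $\vec a_0=-e^{-i\psi}(1,i)$ and $\vec b_0=ie^{i\psi}(1,-i)$, so that
\[
\vec a_0\cdot D\vec m(u)=-ie^{i(u-\psi)},\qquad \vec b_0\cdot D\vec m(u)=e^{-i(u-\psi)} .
\]
The $j$-th component of $\Phi_{\tau\vec a_0}(z)$ is $z_j-iw_j(\tau)$, where $w_j$ solves \eqref{w} with data $\beta_j,q_j$. The linearized equation is $\partial_\tau v_j=G[\beta_jq_je^{w_j}v_j]$. Let $\phi_j(\tau)$ be the solution of
\[
\partial_\tau\phi_j=-G[\beta_jq_je^{w_j}\phi_j],\qquad \phi_j(0)=\phi_j .
\]
Then $\langle\phi_j(\tau),v_j(\tau)\rangle$ is constant. Therefore the orthogonality relation reads
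\begin{equation}\label{sum}
\sum_{j=1}^nY_j(\tau)=0\quad\text{for small }\tau,\qquad Y_j(\tau):=\io\beta_jq_j^{-1}e^{-w_j(\tau)}\phi_j(\tau)\,dx .
\end{equation}

By Lemma \ref{real}, $w_j$ is holomorphic for $|\tau|<T(\beta_j)$. So are $\phi_j$, which solves a linear equation, and $Y_j$. Hence $\mathcal Y=-\sum_{j\ge2}Y_j$ is holomorphic in a disc which contains the whole curve $\tau(t)$ and its limit $\tau_*$. (For $n=1$ we have $\mathcal Y\equiv0$.)

Let $Y(t)$ be as in Proposition \ref{detect}, for the adjoint solution with initial value $\phi_1$. By \eqref{along} and \eqref{sum}, $Y(t)=Y_1(\tau(t))=\mathcal Y(\tau(t))$ for small $t\ge0$. Both $Y(t)$ and $\mathcal Y(\tau(t))$ are real analytic on $[0,\infty)$, so they agree for all $t$. Proposition \ref{detect} gives $\phi_1=0$.
\end{proof}

Nearly aligned shapes exist for every magnetization.

\begin{lemma}\label{exist}
For every $\eps>0$ there is $v^*\in V$ with $d_1(v^*)<\eps$.
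\end{lemma}

\begin{proof}
Choose $x_0\in(0,1)$ such that $|\alpha-\alpha(0)|<\eps/2$ on $(0,x_0)$. Approximating $\alpha(0)-\alpha$ in measure, we find $v^*\in C_c^\infty(x_0,1)$ with $\int_{x_0}^1|e^{i(\alpha+v^*)}-e^{i\alpha(0)}|<\eps x_0/2$.
\end{proof}

We can now remove the alignment hypothesis.

\begin{prop}\label{single}
For a single beam, every point of $V$ is regular.
\end{prop}

\begin{proof}
{\it (A). Shorter beams.} For $0<L\le1$, consider the end piece $(0,L)$ as a beam clamped at $x=L$. Its state space and its control fields are
\[
V_L=\{v\in H^1(0,L):v(L)=0\},\qquad X^L_{\vec a}(v)=G_L[\beta\,\vec a\cdot D\vec m(\alpha+v)],
\]
where $G_Lg=Jg(L)-Jg$. After a dilation and a rescaling of $\vec a$, this is a beam of unit length with data $\alpha(L\,\cdot)$ and $\beta(L\,\cdot)$. The bounds $\beta_\pm$ are unchanged, and $d_L$ becomes $d_1$. By Proposition \ref{first}, every $v\in V_L$ with $d_L(v)<\eps_0$ is regular, and $\eps_0$ does not depend on $L$. Set
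\[
U_L=\{v\in V_L:\ d_L(\Phi(v))<\eps_0\text{ for some word $\Phi$ of the fields }X^L\}.
\]
This set is open, and by Lemma \ref{inv}$(i)$ its points are regular.

For $L\le L'$ and $v\in V_{L'}$, let $\pi_Lv=v|_{(0,L)}-v(L)$. Then $\pi_LG_{L'}g=G_Lg$. Since the integrand in the definition of $d_L$ is at most $2$,
\begin{equation}\label{dL}
d_L(\pi_Lv)\le d_{L'}(v)\le d_L(\pi_Lv)+2(1-L/L').
\end{equation}

Fix $z\in V$. By Lemma \ref{exist}, choose $v^*\in V$ with $d_1(v^*)<\eps_0/2$, and let $\Sigma$ be the segment $[z,v^*]$. It suffices to prove that
\begin{equation}\label{IL}
\pi_L\Sigma\subset U_L
\end{equation}
holds for $L=1$.

\medskip

{\it (B). \eqref{IL} holds for small $L$.} For $v\in\Sigma$ we have
\[
d_L(\pi_Lv)\le\sup_{(0,L)}|\alpha-\alpha(0)|+\sqrt L\,\|v\|,
\]
and the right-hand side tends to zero uniformly on $\Sigma$ as $L\to0$.

\medskip

{\it (C). If \eqref{IL} holds for $L$, then it holds for $L'=\min\{1,L/(1-\eps_0/4)\}$.} Let $v\in\Sigma$. The segment $[\pi_Lv,\pi_Lv^*]$ lies in $U_L$, and $d_L(\pi_Lv^*)<\eps_0/2$. By Proposition \ref{steer}$(ii)$, some piecewise constant control $\vec a(t)$ steers the beam of length $L$ from $\pi_Lv$ to a shape with $d_L<\eps_0/2$.

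We transfer this control to the beam of length $L'$ by rotating it together with the cross-section $x=L$. Let $u(t)\in V_{L'}$ solve the globally Lipschitz equation
\[
\dot u=G_{L'}\big[\beta\,\vec a(t)\cdot D\vec m\big(\alpha+u-u(t,L)\big)\big],\qquad u(0)=\pi_{L'}v .
\]
On the one hand, $\pi_Lu$ solves $\partial_t(\pi_Lu)=X^L_{\vec a(t)}(\pi_Lu)$ and starts from $\pi_Lv$. So, by \eqref{dL}, at the final time
\[
d_{L'}(u)<\eps_0/2+2(1-L/L')\le\eps_0 .
\]
On the other hand, $\dot u=X^{L'}_{\vec h(t)}(u)$, where $\vec h(t)$ is $\vec a(t)$ rotated by the angle $u(t,L)$. Approximating $\vec h$ in $L^1$ by step functions and using Lemma \ref{wp}, we conclude that $\pi_{L'}v\in U_{L'}$.

\medskip

Starting from (B), finitely many applications of (C) give \eqref{IL} for $L=1$.
\end{proof}

\begin{prop}\label{all}
For beams as in Theorem \ref{many}, every point of $\HH$ is regular.
\end{prop}

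\begin{proof}
We argue by induction on $n$, the case $n=1$ being Proposition \ref{single}. Order the beams so that $T(\beta_1)<\dots<T(\beta_n)$, and let $z\in\HH$ and $\phi\in\NN(z)$.

By Propositions \ref{single} and \ref{steer}$(ii)$ and Lemma \ref{exist}, applied to the first beam alone, there is a word $\Psi$ with $d_1(\Psi(z)_1)<\eps_1$. We need no information on what $\Psi$ does to the other beams. By Lemma \ref{inv}$(i)$, the transpose of $D\Psi(z)^{-1}$ maps $\phi$ into $\NN(\Psi(z))$, and by Proposition \ref{first} the first component of the image is zero. Words act separately on each beam, so this operator is block diagonal with invertible blocks. Hence $\phi_1=0$.

It follows that $(\phi_2,\dots,\phi_n)\in\NN(z_2,\dots,z_n)$ for the system formed by the remaining beams. By induction, $\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
Combine Proposition \ref{all} with Lemma \ref{inv}$(iii)$.
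\end{proof}

\section{Tracking in the presence of the drift}\label{sec:track}

\begin{proof}[Proof of Theorems \ref{one} and \ref{many}]
Of the drift $f$ we only use that it is Lipschitz. By uniform continuity on bounded intervals, there are times $0=t_0<t_1<\dots\to\infty$ with the following property. Setting $z_k=\bar\vth(t_k)$ and $\delta_k=\delta(t_k)$, for all $t\in[t_k,t_{k+1}]$ we have
\begin{equation}\label{grid}
\delta(t)>\tfrac34\delta_k,\qquad \|\bar\vth(t)-z_k\|<\tfrac1{10}\delta_k,\qquad (t_{k+1}-t_k)\sup_{B_{\delta_k}(z_k)}\|f\|<\tfrac1{10}\delta_k .
\end{equation}
We construct $\vec h$ on one interval at a time, in such a way that
\begin{equation}\label{ind}
\|\vth(t_k)-z_k\|<\tfrac12\delta_k .
\end{equation}
This holds for $k=0$. Assume that it holds for some $k$.

By Propositions \ref{all} and \ref{steer}$(i)$, there is a control $\vec a$ on $[0,1]$ whose trajectory without drift, starting from $\vth(t_k)$, stays in $B_{\delta_k/2}(z_k)$ and ends in $B_{\delta_k/10}(z_k)$. By Lemma \ref{wp} we may take $\vec a\in C_c^\infty((0,1);\R^2)$, extended by zero. For $0<\theta<t_{k+1}-t_k$, set
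\[
\vec h(t)=\frac1\theta\,\vec a\Big(\frac{t-t_k}\theta\Big)\qquad\text{on }[t_k,t_{k+1}].
\]
In the time variable $(t-t_k)/\theta$, equation \eqref{ODE} becomes $\dot z=\theta f(z)+X_{\vec a}(z)$. By Gronwall's lemma, for small $\theta$ the state still stays in $B_{\delta_k/2}(z_k)$ on $[t_k,t_k+\theta]$, and $\vth(t_k+\theta)\in B_{\delta_k/10}(z_k)$. On $[t_k+\theta,t_{k+1}]$ the field vanishes, and by \eqref{grid} the state stays in $B_{\delta_k/5}(z_k)$.

Using \eqref{grid} again, we obtain
\[
\|\vth(t)-\bar\vth(t)\|<\tfrac35\delta_k<\delta(t)\quad\text{on }[t_k,t_{k+1}],\qquad \|\vth(t_{k+1})-z_{k+1}\|<\tfrac3{10}\delta_k<\tfrac12\delta_{k+1}.
\]
This proves \eqref{track} on $[t_k,t_{k+1}]$, and \eqref{ind} for $k+1$. The field $\vec h$ is smooth, since it vanishes near each $t_k$.
\end{proof}

\section{Concluding remarks}

We have studied planar Kelvin--Voigt cantilevers with a given magnetization, driven by a uniform field of unrestricted intensity. We have shown that:
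\begin{itemize}
\item the two control fields generate a dense set of directions at every configuration (Theorem \ref{rank});
\item every continuous motion can be tracked, for all times and with any accuracy, whatever the magnetization satisfying \eqref{H} (Theorem \ref{one});
\item one field can impose independent motions on any number of beams with distinct critical impulses (Theorem \ref{many}).
\end{itemize}
We end with two comments on the role of the modelling assumptions.

\begin{remark}[\bf Other loads and non-uniform beams]
The elastic response enters only through the drift. Theorems \ref{one} and \ref{many} therefore hold for \eqref{ODE} with any Lipschitz $f:\HH\to\HH$. This covers gravity, a natural curvature in $L^2$, a bounded non-uniform stiffness, and Lipschitz interactions between the beams. A non-uniform viscosity $\eta(s)$, bounded above and away from zero, is covered as well. Indeed, the change of variable $d\tilde s=ds/(I\eta)$, with $I=\io\eta^{-1}$, turns $-(\eta\dot\vth')'$ into $-(I^2\eta)^{-1}\partial_{\tilde s}^2\dot\vth$, and the factor $I^2\eta$ can be absorbed in $\beta$.
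\end{remark}

\begin{remark}[\bf The form of the dissipation]
Theorem \ref{rank} is not a formal consequence of the nonlinearity. Suppose that the dissipation $\io(\dot\vth')^2$ is replaced by $\io\dot\vth^2$, and that $\beta$ is constant. The control fields are then multiples of $\sin(\alpha+\vth)$ and $\cos(\alpha+\vth)$, and they generate a Lie algebra of dimension three. This is the situation of the snake charmer problem of Hausmann and Rodriguez \cite{HR}, in which the accessible configurations form an orbit of the M\"obius group.
\end{remark}

\section*{Appendix}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

\subsection*{Two classical principles}

\begin{prop}[Ekeland \cite{Ek}]\label{ekeland}
Let $(\mathcal R,d)$ be a complete metric space, and let $g:\mathcal R\to[0,\infty)$ be continuous. For all $z\in\mathcal R$ and $\theta>0$ there is $y\in\mathcal R$ such that $g(y)\le g(z)$ and $g(y')\ge g(y)-\theta d(y,y')$ for all $y'\in\mathcal R$.
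\end{prop}

\begin{prop}[Phragm\'en--Lindel\"of]\label{PL}
Let $\Omega$ be an open subset of a sector of opening less than $\pi$. An entire function of exponential type which is bounded on $\partial\Omega$ is bounded on $\Omega$.
\end{prop}

\begin{proof}
Rotate the sector so that it is symmetric about the positive real axis. Multiply the function by $\exp(-\eta z^\theta)$, with $\theta>1$ close to $1$, apply the maximum principle in $\Omega$, and let $\eta\to0^+$.
\end{proof}

\subsection*{Growth of Laplace transforms along a curve}
For real $c$, the next lemma is a form of the classical theorem on bounded moments (see \cite{Mik}).

\begin{lemma}\label{laplace}
Let $c:[0,\infty)\to\C$ be continuous, with $c(0)=0$. Assume that $p=\Re c$ increases strictly to infinity and that $|\Im c|\le p$. If $\sigma\in(0,1)$, $g\in L^1(\sigma,1)$, and
\[
\Big|\int_\sigma^1g(x)e^{c(t)x}\,dx\Big|\le A(1+p(t))^Ae^{\sigma p(t)}
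\]
for some $A>0$ and all large $t$, then $g=0$ a.e.
\end{lemma}

\begin{proof}
Fix $\sigma'\in(\sigma,1)$ and set $\Gamma(z)=\int_{\sigma'}^1g(x)e^{z(x-\sigma')}dx$. This function is entire, of exponential type, and bounded for $\Re z\le0$. It is also bounded on the curve $c$, because
\[
\Gamma(c)=e^{-c\sigma'}\int_\sigma^1ge^{cx}\,dx-\int_\sigma^{\sigma'}ge^{c(x-\sigma')}\,dx .
\]
The curve is a graph over the positive real axis. It divides the right half-plane into two regions, each contained in a sector of opening $3\pi/4$. By Proposition \ref{PL}, $\Gamma$ is bounded on $\C$, hence constant. Since $\Gamma(z)\to0$ as $z\to-\infty$ along the real axis, $\Gamma\equiv0$. By uniqueness of the Fourier transform, $g=0$ a.e.\ in $(\sigma',1)$. Finally, let $\sigma'\to\sigma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS} A.~Agrachev, Yu.~Baryshnikov, A.~Sarychev, \emph{Ensemble controllability by Lie algebraic methods}, arXiv:1603.07133.

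\bibitem{Arg} S.~Arguill\`ere, \emph{Sub-Riemannian geometry and geodesics in Banach manifolds}, arXiv:1601.00827.

\bibitem{BNT} J.~D.~Buckmaster, A.~Nachman, L.~Ting, \emph{The buckling and stretching of a viscida}, J. Fluid Mech. 69 (1975), 1--20.

\bibitem{DH} F.~Dadgar-Rad, M.~Hossain, \emph{Large viscoelastic deformation of hard-magnetic soft beams}, Extreme Mech. Lett. 54 (2022), 101773.

\bibitem{DS} P.~I.~Dubnikov, S.~N.~Samborskii, \emph{Controllability criterion for systems in a Banach space (generalization of Chow's theorem)}, Ukrainian Math. J. 32 (1980).

\bibitem{DGT} R.~Durastanti, L.~Giacomelli, G.~Tomassetti, \emph{Shape programming of a magnetic elastica}, arXiv:2003.02696.

\bibitem{Ek} I.~Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. 47 (1974), 324--353.

\bibitem{GLMP} L.~Giraldi, P.~Lissy, C.~Moreau, J.-B.~Pomet, \emph{Addendum to ``Local controllability of the two-link magneto-elastic micro-swimmer''}, IEEE Trans. Automat. Control 63 (2018), 2303--2305.

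\bibitem{GP} L.~Giraldi, J.-B.~Pomet, \emph{Local controllability of the two-link magneto-elastic micro-swimmer}, IEEE Trans. Automat. Control 62 (2017), 2512--2518.

\bibitem{HR} J.-C.~Hausmann, E.~Rodriguez, \emph{Holonomy orbits of the snake charmer algorithm}, arXiv:math/0603620.

\bibitem{HL} E.~Heintze, X.~Liu, \emph{Homogeneity of infinite dimensional isoparametric submanifolds}, Ann. of Math. 149 (1999), 149--181.

\bibitem{Hu} W.~Hu, G.~Z.~Lum, M.~Mastrangeli, M.~Sitti, \emph{Small-scale soft-bodied robot with multimodal locomotion}, Nature 554 (2018), 81--85.

\bibitem{Li} J.~Li, Y.~Zhang, W.~Huang, S.~Ye, H.~Wu, D.~Vella, M.~Liu, \emph{Inverse design of a magneto-elastica for shape-morphing}, arXiv:2604.12938.

\bibitem{Lum} G.~Z.~Lum, Z.~Ye, X.~Dong, H.~Marvi, O.~Erin, W.~Hu, M.~Sitti, \emph{Shape-programmable magnetic soft matter}, Proc. Natl. Acad. Sci. USA 113 (2016), E6007--E6015.

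\bibitem{Mik} J.~Mikusi\'nski, \emph{Operational Calculus}, Pergamon Press, 1959.

\bibitem{Moreau} C.~Moreau, \emph{Local controllability of a magnetized Purcell's swimmer}, IEEE Control Syst. Lett. 3 (2019), 637--642.

\bibitem{PBG} L.~Palazzolo, M.~Binois, L.~Giraldi, \emph{Non-locally controllable but trackable magnetic head flagellated swimmer}, arXiv:2511.02535.

\bibitem{Thys} E.~Thys, F.~Boyer, Y.~Chitour, P.~Kokkonen, V.~Lebastard, S.~Marx, C.~Moreau, \emph{Bio-inspired control model for snake locomotion based on Cosserat beam theory}, arXiv:2609.31036.

\bibitem{Wang} M.~Wang, T.~Wu, R.~Liu, Z.~Zhang, J.~Liu, \emph{Selective and independent control of microrobots in a magnetic field: a review}, Engineering 24 (2023), 21--38.

\end{thebibliography}

\end{document}
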